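\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Amenable Splittings of $4$-Manifolds, Complex Structures, and Symplectic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if a closed, oriented, aspherical $4$-manifold has non-zero Euler characteristic and its fundamental group splits over an amenable subgroup, then it receives no map of non-zero degree from a compact complex surface, nor does it share its fundamental group with one. The same holds for any closed oriented $4$-manifold with an incompressible cusped hyperbolic piece. We then determine which extended graph $4$-manifolds are complex, and which are dominated by a complex surface. Finally, we construct infinitely many symplectic extended graph $4$-manifolds with positive Euler characteristic.
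\end{abstract}

\tableofcontents

\section{Introduction}

The fundamental group of a compact complex surface is subject to strong restrictions, and these are most visible on aspherical $4$-manifolds. For instance, Wall \cite{Wal86} and Kotschick \cite{Kot92} showed that closed real-hyperbolic $4$-manifolds are not complex, the latter even up to homotopy equivalence, and Carlson and Toledo \cite{CT97} showed that their fundamental groups are not those of compact complex surfaces. For manifolds assembled from several geometric pieces, the strongest result known to us concerns the extended graph manifolds of Frigerio, Lafont and Sisto \cite{FLS15}.

\begin{theorem}[Albanese--Di Cerbo \cite{AD23}]\label{AD}
No complex structure exists on a closed oriented extended graph $4$-manifold having a pure real-hyperbolic piece.
\end{theorem}

Their proof shows that a complex structure would produce a K\"ahler--Einstein metric, contradicting a theorem of Di Cerbo \cite{DiC24}. It depends on the diffeomorphism type, and the authors point out that further work is needed to treat the homotopy type. It also gives no information when the Euler characteristic vanishes.

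In this paper we replace Einstein metrics with actions on trees. Recall that $X$ \emph{dominates} $M$ if there is a map $X\to M$ of non-zero degree, and that a group \emph{splits} over a subgroup if it is an HNN extension or a non-trivial amalgamated product along that subgroup. Our \emph{main} result is proved in Section \ref{3}.

\begin{theoremA}
Let $M$ be a closed oriented $4$-manifold satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $M$ is aspherical, $\chi(M)\neq 0$, and $\pi_1(M)$ splits over an amenable subgroup.
\item[(b)] $M$ contains a compact, connected, aspherical $4$-dimensional submanifold $N$ with $\chi(N)\neq0$ and $\partial N\neq\emptyset$, such that each component of $\partial N$ is aspherical, is $\pi_1$-injective in $M$, and has amenable fundamental group.
\end{enumerate}
Then no compact complex surface dominates $M$. Moreover, $\pi_1(M)$ is not the fundamental group of a compact complex surface, nor of a compact K\"ahler manifold of any dimension.
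\end{theoremA}

The manifolds of Theorem \ref{AD} satisfy both conditions, so in particular none of them is homotopy equivalent to a complex surface. In (b), the piece $N$ may be any truncated finite volume real-hyperbolic, complex-hyperbolic or irreducible $\mathbf{H}^2\times\mathbf{H}^2$ manifold with $\pi_1$-injective boundary in $M$, and the rest of $M$ is arbitrary. Thus Theorem A also covers the higher graph $4$-manifolds with complex-hyperbolic pieces studied in \cite{DG23}.

For K\"ahler manifolds the key input is a theorem of Gromov and Schoen \cite{GS92}. Using it to rule out K\"ahler structures by means of a splitting is an established idea, see for example \cite[Theorem 10.3]{Bel07} and \cite{BGZ22}. In Section \ref{2} we extend the Gromov--Schoen theorem to all compact complex surfaces. The difficult case is class VII, which we handle with a linear, infinite-dimensional variant of the Hermitian harmonic map method of \cite{JY93, CT97}, together with the classification of surfaces of K\"ahler rank one \cite{CT13, Bru13}. A proof of the global spherical shell conjecture, which would also settle this case, has been announced in \cite{Ope26}. We do not use it.

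The same method decides the question for \emph{all} extended graph $4$-manifolds. Call such a manifold \emph{fibered} if every piece is the product of a surface with $T^2$ and every gluing map sends $T^2$-fibers to $T^2$-fibers. It is then a $T^2$-bundle over a closed surface $B$, with a monodromy representation $\pi_1(B)\to GL_2(\IZ)$. In Section \ref{4} we prove the following.

\begin{theoremB}
Let $M$ be a closed oriented extended graph $4$-manifold. Then $M$ is dominated by a compact complex surface if and only if it is fibered with finite monodromy. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ admits a complex structure;
\item[(ii)] $M$ is homotopy equivalent to a compact complex surface;
\item[(iii)] $\pi_1(M)$ is the fundamental group of a compact complex surface;
\item[(iv)] $M$ is fibered, with finite monodromy and orientable base.
\end{enumerate}
\end{theoremB}

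Albanese and Di Cerbo also found infinitely many almost complex manifolds to which Theorem \ref{AD} applies. In Section \ref{5} we show that such manifolds can even be symplectic.

\begin{theoremC}
There are closed symplectic extended graph $4$-manifolds, of arbitrarily large Euler characteristic, all of whose pieces are pure real-hyperbolic. They can be taken to be doubles of truncated finite volume real-hyperbolic $4$-manifolds.
\end{theoremC}

Hence LeBrun's conjecture \cite{LeB02} that closed real-hyperbolic $4$-manifolds are never symplectic does not extend to graph manifolds with real-hyperbolic pieces. The proof combines a hyperbolic link of tori found by Martelli \cite{Mar24} with Gompf's symplectic sum \cite{Gom95}. The closest result we know is due to Lin and Martelli \cite{LM26}, who use branched covers of a product of surfaces to build symplectic $4$-manifolds with a hyperbolic orbifold structure.

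\section{Actions on Trees and Complex Structures}\label{2}

In this section, we describe how the fundamental group of a compact complex surface can act on a tree. Trees are simplicial, but need not be locally finite, and actions have no inversions. An action is \emph{minimal} if there is no proper invariant subtree. It is \emph{non-elementary} if it is minimal, the tree is neither a point nor a line, and no end is fixed.

We use three standard facts about a finitely generated group acting on a tree $T$, see \cite{Ser80, CM87}. If the group contains no hyperbolic element, it fixes a vertex. If the action is minimal and $T$ is not a point, then $T$ is the union of the axes of the hyperbolic elements. If the action is non-elementary, some free subgroup of rank two acts freely.

We begin with the analytic ingredient. Put $d^c=i(\bar\partial-\partial)$.

\begin{lemma}\label{pluri}
Let $X$ be a compact complex surface, and let $\Gamma=\pi_1(X)$ act by affine isometries on a separable real Hilbert space $\cH$, with linear part $\rho$. Suppose there are a finite set $S\subset\Gamma$ and $\varepsilon>0$ such that
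\begin{equation}\label{gap}
\sum_{s\in S}\|\rho(s)\xi-\xi\|^2\geq\varepsilon\|\xi\|^2\qquad\text{for all }\xi\in\cH.
\end{equation}
Then there is a smooth equivariant map $u:\widetilde X\to\cH$ with $dd^cu=0$.
\end{lemma}

\begin{proof}
By \cite{Gau77}, $X$ has a Hermitian metric whose fundamental form satisfies $dd^c\omega=0$. Let $\mathcal V\to X$ be the flat Hilbert bundle defined by $\rho$. Its sections are the maps $v:\widetilde X\to\cH$ with $v(\gamma x)=\rho(\gamma)v(x)$. Let $\mathcal W$ be the Hilbert space of sections of class $W^{1,2}$.

We first show that
\begin{equation}\label{poincare}
\|v\|_{L^2(X)}\leq c\,\|dv\|_{L^2(X)}\qquad\text{for all } v\in\mathcal W.
\end{equation}
Choose a relatively compact open set $D_0\subset\widetilde X$ mapping onto $X$, and a connected, relatively compact, smoothly bounded domain $D$ containing $D_0$ and $sD_0$ for all $s\in S$. Let $\xi$ be the mean of $v$ over $D$. The usual Poincar\'e inequality, applied to each coordinate in an orthonormal basis of $\cH$, gives $\|v-\xi\|_{L^2(D)}\leq c_1\|dv\|_{L^2(X)}$. By equivariance, $\|v-\rho(s)\xi\|_{L^2(sD_0)}=\|v-\xi\|_{L^2(D_0)}$, so
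\[
\operatorname{vol}(D_0)^{1/2}\,\|\rho(s)\xi-\xi\|\leq 2c_1\|dv\|_{L^2(X)}\qquad (s\in S).
\]
Now (\ref{gap}) bounds $\|\xi\|$ by a multiple of $\|dv\|_{L^2(X)}$, and (\ref{poincare}) follows.

Consider the bounded bilinear form on $\mathcal W$ given by
\[
\mathcal B(v,w)=\int_X\langle dw\wedge d^cv\rangle\wedge\omega-\int_X\langle w,d^cv\rangle\wedge d\omega.
\]
For smooth sections, Stokes' theorem gives $\mathcal B(v,w)=-\int_X\langle w,dd^cv\rangle\wedge\omega$. When $w=v$, the second integral in the definition equals $\frac12\int_Xd^c|v|^2\wedge d\omega$, which vanishes because $dd^c\omega=0$. Therefore $\mathcal B(v,v)=\|dv\|^2_{L^2(X)}$ for smooth $v$, and by density for all $v$. By (\ref{poincare}), $\mathcal B$ is coercive.

A partition of unity provides a smooth map $u_0:\widetilde X\to\cH$ which is equivariant for the affine action. Then $du_0$ is a $\mathcal V$-valued form on $X$. By the Lax--Milgram theorem, there is $v\in\mathcal W$ with
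\[
\mathcal B(v,w)=\int_X\langle w,dd^cu_0\rangle\wedge\omega\qquad\text{for all }w\in\mathcal W.
\]
The map $u=u_0+v$ is equivariant, and each of its coordinates $u_j$ is a weak solution of the scalar elliptic equation $dd^cu_j\wedge\omega=0$. Hence $u_j$ is smooth, and on small balls $O'\Subset O$ we have $\|u_j\|_{C^k(O')}\leq c_k\|u_j\|_{L^2(O)}$ with $c_k$ independent of $j$. Squaring and summing over $j$ shows that $u$ is smooth.

Finally, $\alpha=dd^cu$ is a $\mathcal V$-valued real $(1,1)$-form on $X$ with $\alpha\wedge\omega=0$, so it is anti-self-dual. Since $d^cu$ is also defined on $X$,
\[
\|\alpha\|^2_{L^2(X)}=-\int_X\langle\alpha\wedge\alpha\rangle=-\int_Xd\langle d^cu\wedge\alpha\rangle=0.\qedhere
\]
\end{proof}

We will combine this with the following classification, which is stated in this form in the introduction of \cite{Bru13}.

\begin{theorem}[Chiose--Toma \cite{CT13}, Brunella \cite{Bru13}]\label{rankone}
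Let $X$ be a non-K\"ahler compact complex surface carrying a smooth, closed, semipositive $(1,1)$-form which is not identically zero. Then $X$ is an elliptic surface, or a possibly blown up Hopf or Inoue surface.
\end{theorem}

Let $f:X\to C$ be a \emph{fibration}, that is, a surjective holomorphic map with connected fibers onto a compact Riemann surface. The image $K$ of the fundamental group of a smooth fiber is normal in $\pi_1(X)$. The quotient $\pi_1(X)/K$ is the orbifold fundamental group of $C$, where each multiple fiber gives a cone point whose order is its multiplicity.

\begin{theorem}\label{tree}
Let $X$ be a compact K\"ahler manifold or a compact complex surface, and suppose $\Gamma=\pi_1(X)$ acts non-elementarily on a tree $T$. Then there is a fibration $f:X\to C$ such that $K$ acts trivially on $T$ and $Q=\Gamma/K$ is a cocompact lattice in $PSL_2(\IR)$.
\end{theorem}

\begin{proof}
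For K\"ahler manifolds this is the theorem of Gromov and Schoen \cite{GS92}; see \cite[Theorem 25]{Nic21} for this formulation. So let $X$ be a non-K\"ahler surface.

Let $\rho$ be the permutation representation of $\Gamma$ on $\cH=\ell^2(E)$, where $E$ is the countable set of oriented edges of $T$. Some free subgroup of rank two acts freely on $E$, so the restriction of $\rho$ to it is a multiple of its regular representation. As this subgroup is not amenable, (\ref{gap}) holds with $S$ a free basis.

We use the standard affine action associated with a tree. For vertices $x,y$, let $c(x,y)\in\cH$ equal $1$ on the edges of the segment $[x,y]$ oriented towards $y$, equal $-1$ on their opposites, and vanish elsewhere. Then $c(x,y)+c(y,z)=c(x,z)$ and $\|c(x,y)\|^2=2d(x,y)$. Fixing a vertex $x_0$, the formula
\[
\gamma\cdot\xi=\rho(\gamma)\xi+c(x_0,\gamma x_0)
\]
defines an affine isometric action. Its orbits are unbounded, so it has no fixed point, and the map $u$ given by Lemma \ref{pluri} is not constant. Consequently
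\[
\eta=\langle du\wedge d^cu\rangle=2i\sum_j\partial u_j\wedge\bar\partial u_j
\]
descends to a non-zero smooth semipositive $(1,1)$-form on $X$. It is closed because $dd^cu=0$, so Theorem \ref{rankone} applies. Hopf and Inoue surfaces have virtually solvable fundamental groups, whereas $\Gamma$ contains a free group of rank two. Hence $X$ has an elliptic fibration $f:X\to C$, and $K$ is finitely generated and abelian.

If $K$ contained hyperbolic elements, they would all have the same axis, and this line would be $\Gamma$-invariant. This is impossible, so $K$ fixes a vertex. Its fixed set is a $\Gamma$-invariant subtree, hence all of $T$. Finally, $Q$ acts non-elementarily on $T$, so it contains a free group of rank two and the orbifold $C$ is hyperbolic.
\end{proof}

\section{Amenable Splittings and Complex Structures}\label{3}

In this section, we prove Theorem A. Call a homomorphism $\varphi:\Gamma\to G$ \emph{dominant} if its image has finite index and $\varphi_*:H_4(\Gamma;\IQ)\to H_4(G;\IQ)$ is non-zero. Suppose $M$ is \emph{rationally essential}, meaning that $[M]$ has non-zero image in $H_4(\pi_1(M);\IQ)$. Then any map $X\to M$ of non-zero degree induces a dominant homomorphism, and any isomorphism $\Gamma\to\pi_1(M)$ is dominant. This lets us treat domination and fundamental groups together.

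\begin{lemma}\label{factor}
Let $G$ be a finitely generated non-amenable group acting minimally, with amenable edge stabilizers, on a tree $T$ which is not a point. Let $A$ be the kernel of the action. Let $X$ be a compact K\"ahler manifold or a compact complex surface, and let $\varphi:\Gamma=\pi_1(X)\to G$ have image of finite index. Then $X$ has a fibration as in Theorem \ref{tree} with $L:=\varphi(K)\subset A$. If $\varphi$ is dominant, then $H_q(L;\IQ)\neq0$ for some $q\geq2$.
\end{lemma}

\begin{proof}
We claim that $H=\varphi(\Gamma)$ acts non-elementarily. Each hyperbolic element of $G$ has a non-trivial power in $H$, with the same axis. An $H$-invariant subtree therefore contains all the axes, and so equals $T$. If $H$ fixed an end, or if $T$ were a line, a subgroup $H'\subset H$ of index at most two would fix an end. Translation towards this end defines a homomorphism $H'\to\IZ$. Each element of its kernel fixes a ray pointwise, so the kernel is an increasing union of subgroups of edge stabilizers. Then $H'$, and hence $G$, would be amenable. This proves the claim, and Theorem \ref{tree} gives the fibration.

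The homomorphism $\varphi$ factors through $P=\Gamma/(K\cap\ker\varphi)$, which is an extension
\[
1\longrightarrow L\longrightarrow P\longrightarrow Q\longrightarrow1.
\]
If $\varphi$ is dominant, then $H_4(P;\IQ)\neq0$, so some term $H_p(Q;H_{4-p}(L;\IQ))$ of the Hochschild--Serre spectral sequence is non-zero. As $Q$ is virtually a surface group, $p\leq2$.
\end{proof}

\begin{lemma}\label{piece}
If $M$ satisfies condition \emph{(b)} of Theorem A, then $M$ is rationally essential, $\pi_1(N)$ injects into $\pi_1(M)$, and $\pi_1(M)$ splits over $\pi_1(Y)$ for each component $Y$ of $\partial N$.
\end{lemma}

\begin{proof}
Attach cells of dimension at least three to each component of $\overline{M\setminus N}$ to make it aspherical. The resulting space $M^+\supset M$ is a graph of aspherical spaces with $\pi_1$-injective edge spaces. Hence it is a classifying space for $\pi_1(M)$, and its vertex groups inject \cite[Theorem 1B.11]{Hat02}. Collapsing everything outside the interior of $N$ gives a map $M^+\to N/\partial N$ which sends $[M]$ to the fundamental class of $(N,\partial N)$. So $M$ is rationally essential.

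If $Y$ does not separate $M$, then $\pi_1(M)$ is an HNN extension along $\pi_1(Y)$. Otherwise $M=M_1\cup_YM_2$, and we must check that $\pi_1(Y)\neq\pi_1(M_i)$. If equality held, the asphericity of $Y$ would give a map $M_i\to Y$ restricting to a homotopy equivalence on $Y=\partial M_i$. This is impossible, since $[Y]=0$ in $H_3(M_i;\IQ)$.
\end{proof}

The last ingredient is a theorem of Cheeger and Gromov \cite{CG86}: a finite aspherical complex whose fundamental group has an infinite amenable normal subgroup has Euler characteristic zero.

\begin{proof}[Proof of Theorem A]
In case (a), put $N=M$. In both cases $M$ is rationally essential, and $G=\pi_1(M)$ splits over an amenable group contained in the subgroup $\pi_1(N)$; in case (b) this is Lemma \ref{piece}. The group $\pi_1(N)$ is infinite and torsion-free, and $\chi(N)\neq0$. By the Cheeger--Gromov theorem it has no non-trivial amenable normal subgroup. In particular, $G$ is not amenable.

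The action of $G$ on the Bass--Serre tree of the splitting is minimal. Its kernel $A$ lies in the edge group, so it is an amenable normal subgroup of $\pi_1(N)$, and hence trivial. By Lemma \ref{factor}, there is no dominant homomorphism $\pi_1(X)\to G$ with $X$ a compact complex surface or a compact K\"ahler manifold. Both assertions follow.
\end{proof}

\section{Extended Graph $4$-Manifolds and Complex Structures Revisited}\label{4}

In this section, we prove Theorem B. Following \cite[Definition 0.2]{FLS15}, a closed extended graph $4$-manifold $M$ is obtained from finitely many pieces $N_i\times T^{4-n_i}$ by gluing their boundary $3$-tori in pairs with affine diffeomorphisms. Here $n_i\in\{2,3,4\}$, and $N_i$ is a non-compact finite volume real-hyperbolic $n_i$-manifold with toral cusps, truncated along the cusps. A piece is \emph{pure} if $n_i=4$. The manifold $M$ is aspherical, and $\pi_1(M)$ is the fundamental group of a graph of groups with vertex groups $\pi_1(N_i)\times\IZ^{4-n_i}$ and edge groups $\IZ^3$. No edge group equals an adjacent vertex group, so the action on the Bass--Serre tree is minimal.

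To control the monodromy, we need a consequence of standard Hodge theory.

\begin{lemma}\label{monodromy}
Let $f:X\to C$ be a fibration of a compact complex surface, with $K\subset\Gamma=\pi_1(X)$ as above. Let $\psi:\Gamma\to\Phi$ be a homomorphism to a free group with $\psi(K)=1$. If $V\subset\Hom(K,\IQ)$ is a $\Gamma$-invariant subspace on which $\ker\psi$ acts trivially, then $\Gamma$ acts on $V$ through a finite group.
\end{lemma}

\begin{proof}
We may assume $\psi$ is onto and $V\neq0$. Let $U\subset C$ be the set of regular values and let $F$ be a fiber over $U$. The group $\pi_1(U)$ surjects onto $\Gamma/K$, and $\Hom(K,\IQ)$ is a submodule of the monodromy representation of $\pi_1(U)$ on $H^1(F;\IQ)$. A small loop around a point of $C\setminus U$ has finite order in $\Gamma/K$, so it dies in $\Phi$. Thus $\pi_1(U)\to\Phi$ factors through $\pi_1(C)$. Let $W\subset H^1(F;\IQ)$ be the subspace fixed by the kernel of $\pi_1(U)\to\Phi$. It contains $V$.

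The family of curves over $U$ defines a polarized integral variation of Hodge structure of weight one, whether or not $X$ is K\"ahler. By the theorems of Deligne and Schmid \cite[\S4.2]{Del71}, \cite[Theorems 7.22 and 7.25]{Sch73}, the $\pi_1(U)$-module $H^1(F;\IQ)$ is semisimple, and its endomorphism algebra inherits from the fibers a Hodge structure which does not depend on the fiber. The circle action defining this Hodge structure is by algebra automorphisms, so it fixes the finitely many central idempotents. Hence the isotypic components are subvariations. Being the fixed space of a normal subgroup, $W$ is a sum of isotypic components. It is therefore a polarized subvariation, with monodromy factoring through $\pi_1(C)\to\Phi$.

The period map of $W$ takes values in a Siegel space $\mathfrak H$ and is defined on the preimage of $U$ in the universal cover $\widetilde C$. Since $\mathfrak H$ is biholomorphic to a bounded convex domain, the period map extends across the punctures to an equivariant holomorphic map $p:\widetilde C\to\mathfrak H$. The invariant K\"ahler form of $\mathfrak H$ pulls back to a semipositive $2$-form on $C$. As $\mathfrak H$ is contractible, the class of this form is pulled back from $H^2(\Phi;\IR)=0$. So the form vanishes and $p$ is constant. The monodromy group of $W$ then lies in the compact stabilizer of a point of $\mathfrak H$. It also preserves the lattice $W\cap H^1(F;\IZ)$, so it is finite.
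\end{proof}

\begin{lemma}\label{necessary}
Let $M$ be a closed oriented extended graph $4$-manifold, $X$ a compact complex surface, and $\varphi:\pi_1(X)\to\pi_1(M)$ a dominant homomorphism. Then $M$ is fibered with finite monodromy. If $\varphi$ is an isomorphism, the base is orientable.
\end{lemma}

\begin{proof}
Apply Lemma \ref{factor} to the action of $G=\pi_1(M)$ on the Bass--Serre tree. The kernel $A$ lies in an edge group, so it is free abelian, and the lemma shows that $L=\varphi(K)\subset A$ has rank at least two.

For a vertex $v$, write its stabilizer as $G_v=\pi_1(N_v)\times Z_v$ with $Z_v\cong\IZ^{4-n_v}$. The projection of $A\subset G_v$ to $\pi_1(N_v)$ is an abelian normal subgroup of a hyperbolic lattice, hence trivial. So $L\subset A\subset Z_v$. This forces $n_v=2$ for every $v$, and $L$ has finite index in each $Z_v$. If an edge joins $v$ to $w$, then $Z_v$ and $Z_w$ are direct summands of its stabilizer $\IZ^3$ with a common subgroup of finite index, so they are equal. The gluing maps are affine, and therefore send $T^2$-fibers to $T^2$-fibers. Thus $M$ is fibered over a closed surface $B$. The common subgroup $Z_v$ fixes every vertex, so it equals $A$, and $G/A=\pi_1(B)$.

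The monodromy is the conjugation action of $G$ on $A$. Each vertex group centralizes $A$, so this action factors through the quotient $\Phi$ of $G$ by the normal closure of the vertex groups. This quotient is the fundamental group of the underlying graph, and so it is free. Let $\psi$ be the composition of $\varphi$ with $G\to\Phi$; it kills $K$. Since $\varphi(K)$ has finite index in $A$, the space $V=\Hom(A,\IQ)$ embeds equivariantly in $\Hom(K,\IQ)$. By Lemma \ref{monodromy}, the image of $\varphi$ acts on $A$ through a finite group. This image has finite index in $G$, so the monodromy is finite.

If $\varphi$ is an isomorphism, then $A/L$ is an abelian normal subgroup of $G/L\cong Q$. Since $Q$ is a cocompact lattice in $PSL_2(\IR)$, it follows that $A=L$ and $\pi_1(B)\cong Q$. Hence $B$ is orientable.
\end{proof}

\begin{proof}[Proof of Theorem B]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Lemma \ref{necessary} gives (iii)$\Rightarrow$(iv), as well as the ``only if'' part of the first assertion.

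For (iv)$\Rightarrow$(i) we recall a classical construction of elliptic surfaces. As $M$ and $B$ are orientable, the monodromy group lies in $SL_2(\IZ)$. Being finite, it preserves a complex structure on $\IR^2$. It therefore defines a flat complex line bundle $\cL\to B$ containing a local system of lattices $\Lambda$. The transition maps of $M\to B$ are fiberwise affine, so $M$ is a smooth torsor under $\cL/\Lambda$. Such torsors are classified by $H^1(B,C^\infty(\cL/\Lambda))\cong H^2(B,\Lambda)$. Give $B$ any complex structure. In the exact sequence
\[
H^1(B,\mathcal O(\cL/\Lambda))\longrightarrow H^2(B,\Lambda)\longrightarrow H^2(B,\mathcal O(\cL))
\]
the last group vanishes. Hence $M$ is diffeomorphic to a holomorphic torsor, which is a compact complex surface.

Finally, suppose $M$ is fibered with finite monodromy and $B$ is not orientable. The same construction applies to the pullback of $M$ to the orientation cover of $B$. So $M$ is double covered, and hence dominated, by a complex surface.
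\end{proof}

\section{Extended Graph $4$-Manifolds and Symplectic Structures}\label{5}

In this section, we prove Theorem C using the following two results.

\begin{theorem}[Martelli \cite{Mar24}]\label{link}
Let $\Sigma$ be the closed oriented surface of genus two. There are nine disjoint tori in $\Sigma\times\Sigma$, each a product of two essential simple closed curves, whose exterior is a truncated finite volume real-hyperbolic $4$-manifold.
\end{theorem}

\begin{theorem}[{Gompf \cite[Theorem 1.4]{Gom95}}]\label{sum}
Let $R$ be a closed, possibly disconnected, symplectic surface with symplectic embeddings into closed symplectic $4$-manifolds $Z_+$ and $Z_-$. For any isomorphism of the two normal bundles which reverses their symplectic orientations, the corresponding normal connected sum of $Z_+$ and $Z_-$ along $R$ admits a symplectic form.
\end{theorem}

\begin{proof}[Proof of Theorem C]
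Let $\Sigma'\to\Sigma$ be any connected finite cover which factors through the mod $2$ homology cover. Every component of the preimage of an essential simple closed curve $a\subset\Sigma$ is non-zero in $H_1(\Sigma';\IR)$. If $a$ is non-separating, this follows by pushing forward to $\Sigma$. If $a$ is separating, take a double cover of $\Sigma$ which is connected over both sides of $a$. There $a$ has two lifts, both non-separating, and we push forward to this double cover instead.

In $Z=\Sigma'\times\Sigma'$, the preimage of the tori of Theorem \ref{link} is a disjoint union $R$ of tori $R_j=a_j\times b_j$, where the curves $a_j$ and $b_j$ are non-zero in real homology. The exterior $N$ of $R$ is a finite cover of Martelli's manifold, so it is a truncated real-hyperbolic manifold with toral cusps. Its double $DN$ is an extended graph $4$-manifold with two pure pieces, and
\[
\chi(DN)=2\chi(N)=2\chi(\Sigma')^2.
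\]
This can be made arbitrarily large. It remains to show that $DN$ is symplectic.

We perturb the tori from Lagrangian to symplectic as in \cite[Lemma 1.6]{Gom95}, but for both orientations of $Z$ at once. Let $p_1,p_2:Z\to\Sigma'$ be the projections. Choose a closed $1$-form $\lambda$ on $\Sigma'$ whose periods on all the $a_j$ and $b_j$ are non-zero. Then $p_1^*\lambda\wedge p_2^*\lambda$ has non-zero integral over each $R_j$, so its restriction to $R_j$ differs from an area form by $d\theta_j$ for some $1$-form $\theta_j$. Extending the $\theta_j$ to $Z$ with disjoint supports, we obtain a closed $2$-form $\beta$ on $Z$ which restricts to an area form on every $R_j$.

Let $\sigma$ be an area form on $\Sigma'$. For small $t>0$, the forms
\[
\omega_\pm=p_1^*\sigma\pm p_2^*\sigma+t\beta
\]
are symplectic and induce opposite orientations on $Z$. Since $p_1^*\sigma$ and $p_2^*\sigma$ vanish on $R$, both $\omega_+$ and $\omega_-$ restrict to the same area form $t\beta|_R$. The two forms thus agree on the orientation of $R$ and disagree on that of $Z$, so they induce opposite orientations on the normal bundle of $R$. We may therefore apply Theorem \ref{sum} to $Z_\pm=(Z,\omega_\pm)$ and the identity map of this normal bundle. The resulting sum consists of two copies of $N$ glued by the identity of $\partial N$, which is $DN$.
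\end{proof}

By Theorem A, these symplectic manifolds are not dominated by any compact complex surface and their fundamental groups are not K\"ahler. By \cite[Theorem 1]{DiC24}, they carry no Einstein metric. We end with two remarks on the scope of Theorem A.

\begin{remark}
The main hypotheses of Theorem A cannot be dropped. Let $\Sigma$ have genus two. The complex surface $\Sigma\times T^2$ is aspherical and its fundamental group splits over $\IZ^3$, so we need $\chi\neq0$. The complex surface $\Sigma\times\Sigma$ is aspherical with $\chi\neq0$ and its fundamental group splits over $\pi_1(\Sigma)\times\IZ$, so we need amenability. By Theorem \ref{link}, it also contains a truncated real-hyperbolic $4$-manifold, so we need $\pi_1$-injectivity in (b). Closed complex-hyperbolic surfaces show that the existence of a splitting is needed in (a).
\end{remark}

\begin{remark}
Let $M$ be a closed oriented extended graph $n$-manifold, $n\geq3$, with a pure piece. The kernel of the action of $\pi_1(M)$ on the Bass--Serre tree is an abelian normal subgroup of a hyperbolic lattice, hence trivial. By Lemma \ref{factor}, any homomorphism to $\pi_1(M)$ with finite index image, from the fundamental group of a compact K\"ahler manifold or compact complex surface, factors through a Fuchsian group. It therefore vanishes on $H_n(\,\cdot\,;\IQ)$. So in every dimension $n\geq 3$, no compact K\"ahler manifold dominates $M$, and $\pi_1(M)$ is neither a K\"ahler group nor the fundamental group of a compact complex surface.
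\end{remark}

\end{document}
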